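\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\un}{\mathds{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Cob}{\mathcal{C}ob}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\svect}{\mathrm{sVec}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\til}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
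\newtheorem{remarks}[theorem]{Remarks}

\title{Internal TQFTs without the counit condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lallouche associates a 3-dimensional TQFT, with values in transparent objects, to a ribbon category with coend $C$ and an admissible element $\alpha\colon\un\to C$. Admissibility requires $\varepsilon\alpha=1$, which excludes the integral of every non-semisimple modular category. We remove this condition. For every finite ribbon category on which Lyubashenko's invariant is defined, we construct a TQFT on \emph{all} cobordisms which extends this invariant and retains the whole non-semisimple theory. In positive characteristic it takes values in the transparent objects. In characteristic zero we adjoin super vector spaces and Deligne's category $\Rep(S_0)$, and we prove that no symmetric tensor category of moderate growth can serve as target for a non-semisimple modular category. We also show that the invariant of every normalized Kirby element of a ribbon category of moderate growth extends to a TQFT.
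\end{abstract}

\maketitle

\section{Introduction and overview}

The invariants of Reshetikhin and Turaev \cite{RT} extend to topological quantum field theories (TQFTs), that is, to symmetric monoidal functors on the category of 3-dimensional cobordisms \cite{BHMV,Tur}. Their algebraic input is a semisimple modular category. Lyubashenko \cite{Lyu} dispensed with semisimplicity by coloring surgery links with an \emph{integral} $\alpha\colon\un\to C$ of the \emph{coend} $C$ of a ribbon category $\C$. He obtained invariants of 3-manifolds and, for modular $\C$, representations of mapping class groups. Virelizier \cite{Vir} then introduced \emph{Kirby elements}, the most general colors for which the surgery formula is invariant under handle slides.

These invariants are harder to extend to TQFTs. Their value on $S^1\times S^2$ is the counit $\varepsilon\alpha$, which vanishes for the integral of a non-semisimple modular category. For a TQFT, this value is the dimension of the state space of the sphere. The known constructions therefore modify the axioms. Kerler \cite{Ker} allows a zero factor in the composition law. Kerler and Lyubashenko \cite{KL} use connected surfaces only. De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel \cite{DGGPR1} obtain a functor which is monoidal for disjoint union, but every undecorated component of their cobordisms must have incoming boundary. Such a theory is called \emph{non-compact}; see also \cite{Lag}.

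Lallouche \cite{Lal} proposed to keep all cobordisms and to change the target instead. His main theorem gives an \emph{internal} TQFT, with values in the category $\T$ of transparent objects of $\C$, for every $\alpha$ which satisfies five admissibility conditions. The first of them is $\varepsilon\alpha=1$, so the case $\varepsilon\alpha=0$ is not covered.

This article treats that case. Let $\C$ be a finite ribbon category over an algebraically closed field, and let $\alpha$ be a two-sided integral which does not vanish on the unknots of framing $\pm1$. The surgery formula defines a non-compact TQFT $V$ with values in $\T$. Our first main result, Theorem~\ref{main1}, completes $V$ to a TQFT $Z$ on all cobordisms, whose values on closed manifolds are Lyubashenko's invariants.
\begin{itemize}
\item In characteristic $p>0$, the theory $Z$ takes values in $\T$ itself and contains $V$ as a monoidal subfunctor. The same construction embeds the undecorated theory of \cite{DGGPR1} in a TQFT with values in ordinary vector spaces. The obstruction above disappears because all dimensions are multiples of $p$.
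\item In characteristic zero, $Z$ takes values in the product of $\T$ with a fixed symmetric tensor category, built from Deligne's $\Rep(S_0)$, and $V$ is a quotient of $Z$. A target of this size is necessary. For a non-semisimple modular category, no symmetric tensor category of moderate growth will do (Theorem~\ref{sharp}).
\end{itemize}
Our second main result, Theorem~\ref{main2}, concerns the numerical invariant alone. In a ribbon category of moderate growth, the invariant of \emph{every} normalized Kirby element extends to a TQFT. Of the five admissibility conditions, only the non-vanishing on the unknots of framing $\pm1$ is assumed.

Several ingredients come from earlier work. The tangle calculus and the encircling morphism $\Pi$ are those of \cite{Tur,Ker,KL,Lal}. Lemma~\ref{vanishing} extends a vanishing theorem of Ohtsuki and Kerler \cite{Oht,Ker} to all Kirby elements. Proposition~\ref{small} combines the universal construction \cite{BHMV}, in a form close to Kerler's half-projective theories, with a Frobenius algebra whose handle element is zero. Such algebras, and the realization of universal constructions in tensor categories, are studied in dimension two in \cite{KOK}. The main new step is the completion of an arbitrary non-compact TQFT (Theorem~\ref{completion}). Its shape is suggested by the double extensions of \cite{MR}.

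Section 2 fixes the categorical tools. Section 3 describes TQFTs by multilinear forms and cobordisms by tangles. Section 4 states and proves the two main theorems. Section 5 treats modular categories.

\section{Categorical preliminaries}

We work over an algebraically closed field $\kk$ of characteristic $p\geq0$. We write $\vect$ and $\svect$ for finite-dimensional vector spaces and super vector spaces. For $p>0$, the Verlinde category $\Ver_p$ is the semisimplification of $\Rep_\kk(\mathbb{Z}/p)$.

\subsection{Ribbon categories}
Our ribbon categories are $\kk$-linear and additive, have split idempotents, and satisfy $\End(\un)=\kk$. Such a category has \emph{moderate growth} if for each object $X$ there is a constant $c$ with $\dim\End(X^{\otimes n})\leq c^n$ for all $n$. We use the following theorem of Etingof and Penneys \cite[statements 1.5--1.8]{EP}, whose second part relies on \cite{Del02,CEO}.

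\begin{theorem}\label{EP}
In a ribbon category of moderate growth, nilpotent endomorphisms have trace zero. If the category is symmetric, it admits a linear symmetric monoidal functor to $\svect$ when $p=0$, and to $\Ver_p$ when $p>0$.
\end{theorem}

A \emph{finite ribbon category} is a ribbon finite tensor category \cite{EGNO}. It has a coend, and it has moderate growth because $\dim\End(Y)\leq\mathrm{FPdim}(Y)^2$. An object is \emph{transparent} if its double braiding with every object is the identity. The full subcategory $\T$ of transparent objects is closed under sums, subquotients, duals and tensor products. We denote by $X^t$ the largest transparent subobject of $X$.

\subsection{Symmetric tensor categories}
A \emph{symmetric tensor category} is a locally finite abelian $\kk$-linear rigid symmetric category with $\End(\un)=\kk$. Its tensor product is exact. We describe morphisms in such a category by formulas in variables. Each formula is multilinear and stands for the corresponding composite of structure morphisms and symmetries.

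A morphism $u\colon Y\otimes X\to X$ has a partial trace $\tr_X(u)\colon Y\to\un$. If $u$ maps $Y\otimes X'$ into a subobject $X'\subset X$, and $X''=X/X'$, then
\begin{equation}\label{additive}
\tr_X(u)=\tr_{X'}(u)+\tr_{X''}(u).
\end{equation}
Indeed, $\coev_X$ factors through $X'\otimes X^*+X\otimes X'^{\perp}$. Modulo $X'\otimes X'^{\perp}$, which contributes nothing to the trace, it equals $\coev_{X'}+\coev_{X''}$.

\subsection{Two algebras of dimension zero}\label{algebras}
We shall need two non-zero commutative algebras $A$ and $W$ with the following properties.
\begin{itemize}
\item[(A)] There are an algebra morphism $\chi\colon A\to\un$ and a morphism $\lambda\colon A\to\un$ such that $\lambda(1)=1$ and the pairing $\lambda(aa')$ is non-degenerate. The trace of multiplication by $a$ is identically zero.
\item[(W)] If $\mu(w)$ is the trace of multiplication by $w$, then the pairing $\mu(ww')$ is non-degenerate and $\mu(1)=0$.
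\end{itemize}
Note that $\mu\colon W\to\un$ is non-zero, hence an epimorphism.

If $p>0$, both algebras exist in $\vect$. Take $W=\kk^p$ and $A=\kk[t]/(t^p)$, with $\lambda$ the sum of the coefficients of $1$ and $t^{p-1}$.

If $p=0$, take for $A$ the exterior algebra in $\svect$ on two odd generators $\xi,\eta$, with $\lambda(1)=\lambda(\xi\eta)=1$. Take for $W$ the generating algebra of Deligne's category $\Rep(S_t)$ at $t=0$. It has non-degenerate trace form and dimension $t=0$. This category embeds in a symmetric tensor category $\Rep^{ab}(S_0)$; see \cite[\S8]{Del07} and \cite{CO}.

For a symmetric tensor category $\sym$, set
\[
\sym^+=\sym\quad\text{if }p>0,\qquad\quad
\sym^+=\sym\boxtimes\svect\boxtimes\Rep^{ab}(S_0)\quad\text{if }p=0,
\]
where $\boxtimes$ is Deligne's tensor product. Then $\sym^+$ is a symmetric tensor category containing $\sym$, $A$ and $W$.

\subsection{Coend, Kirby elements and integrals}\label{coend}
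Let $\C$ be a ribbon category with coend $\iota_Y\colon Y^*\otimes Y\to C$. The object $C$ is a Hopf algebra, with product $m$, counit $\varepsilon$ and Hopf pairing $\omega$.

A \emph{special tangle} $T$ consists of $n$ framed arcs in the upper half-space, the $i$th of which joins the bottom points $2i-1$ and $2i$. The arcs are oriented so that colors $Y_1,\dots,Y_n$ give a morphism $\bigotimes_i(Y_i^*\otimes Y_i)\to\un$. This morphism equals $\phi_T\circ\bigotimes_i\iota_{Y_i}$ for a unique $\phi_T\colon C^{\otimes n}\to\un$. A trivial arc gives $\varepsilon$, an arc of framing $\pm1$ gives a form $\theta_\pm$, and a clasp gives $\omega$.

Let $\alpha\colon\un\to C$. If the framed link $L$ is obtained by closing each arc of $T$, put $\langle L\rangle=\phi_T\circ\alpha^{\otimes n}$. Following \cite{Vir}, we call $\alpha$ a \emph{Kirby element} if $\langle L\rangle$ depends only on the isotopy class of the unoriented framed link $L$ and is invariant under handle slides. It is \emph{normalized} if $\theta_\pm\alpha\neq0$. In that case we rescale $\alpha$ so that $(\theta_+\alpha)(\theta_-\alpha)=1$, and we put
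\[
\kappa=\theta_+\alpha,\qquad d=\varepsilon\alpha .
\]
Encircling a strand $X$ by a $0$-framed unknot colored by $\alpha$ defines a natural endomorphism $\Pi_X\colon X\to X$.

Suppose now that $\C$ is finite and that $\alpha$ is a \emph{two-sided integral}, that is, $m(\alpha\otimes\id)=\alpha\varepsilon=m(\id\otimes\alpha)$. Then one can evaluate $\C$-colored ribbon graphs having additional closed components colored by $\alpha$. The value is invariant under isotopy, under reversal of these components, and under the slide of any strand over one of them; see \cite{Lyu} and \cite[Section 3]{DGGPR1}. In particular $\alpha$ is a Kirby element.

\begin{lemma}\label{pi}
Let $\alpha$ be a normalized two-sided integral.
\begin{enumerate}[label=(\roman*)]
\item The image of $\Pi_X$ is transparent.
\item The morphisms $\Pi_X\otimes\id_Y$ and $\id_X\otimes\Pi_Y$ have the same composite with any morphism $X\otimes Y\to\un$, and with any morphism $\un\to X\otimes Y$.
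\item If $U$ is transparent, then $\Pi_{X\otimes U}=\Pi_X\otimes\id_U$, $\Pi_U=d\,\id_U$, and the twist $\theta_U$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Sliding a strand over the circle changes its crossing with $X$, which gives (i). For (ii), move the circle across the coupon. The first two claims of (iii) follow from transparency. Sliding $U$ over a split unknot of framing $1$ gives $\kappa\,\id_U=\kappa\,\theta_U$.
\end{proof}

\section{Topological preliminaries}

All manifolds are compact and oriented.

\subsection{Cobordisms and TQFTs with anomaly}
Let $H_g$ be the standard handlebody: a thickened coupon with $g$ untwisted bands attached side by side to its top. Let $\Sigma_g=\partial H_g$. The objects of $\Cob$ are the finite disjoint unions of surfaces $\Sigma_g$. A morphism is a diffeomorphism class of cobordisms $M$ together with an integer $n$, its \emph{weight}.

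To compose, fill the boundary of $M$ with the standard handlebodies, and choose a 4-manifold of signature $n$ bounded by the resulting closed manifold $M^{cl}$. The weight of a composite is the signature of the union of the two 4-manifolds along the intermediate handlebodies. By Novikov additivity it does not depend on the choices, and it increases by $1$ when either weight does. This is the usual signature extension of the cobordism category \cite{Tur,KL}. It is symmetric monoidal under disjoint union.

The left-right reflection of $H_g$ is an orientation-reversing involution. Using it, the bent cylinders of weight $0$ give symmetric duality morphisms
\[
\ev\colon\Sigma_g\sqcup\Sigma_g\to\emptyset,\qquad \coev\colon\emptyset\to\Sigma_g\sqcup\Sigma_g .
\]
Like the identity, they are represented by the 4-manifold $H_g\times[0,1]$.

A \emph{TQFT with anomaly $\kappa$} is a symmetric monoidal functor $Z$ from $\Cob$ to a symmetric tensor category such that $Z(M,n+1)=\kappa Z(M,n)$. Setting all weights equal to zero gives a TQFT with anomaly in the sense of \cite{Tur,Lal}. A \emph{non-compact TQFT} is defined in the same way on the subcategory $\Cob^{nc}$ of cobordisms all of whose components meet the incoming boundary.

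If the closed connected manifold $M$ is obtained by surgery on a link $L$ whose linking matrix has signature $\sigma(L)$, a normalized Kirby element gives the invariant
\[
\tau(M,n)=\kappa^{\,n-\sigma(L)}\langle L\rangle .
\]
It is multiplicative under connected sum, and $\tau(S^1\times S^2,0)=d$. A TQFT $Z$ \emph{extends} $\tau$ if there is $c\in\kk^\times$ such that $Z=c\,\tau$ on closed connected manifolds.

\subsection{TQFTs as systems of forms}
A \emph{piece} is a connected non-empty morphism $\Sigma_{g_1}\sqcup\dots\sqcup\Sigma_{g_r}\to\emptyset$, with $r\geq0$. Composition with $\coev$ gives two operations on pieces. The piece $M\cup N$ is obtained by gluing the last boundary component of $M$ to the first one of $N$. The piece $M^\circ$ is obtained by gluing two consecutive boundary components of $M$, by default the last two. We have $M\cup\ev=M$.

In the next two lemmas, forms attached to pieces are required to be compatible with permutations of the boundary components, and to be multiplied by $\kappa$ when the weight increases by $1$. Bold letters denote lists of arguments.

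\begin{lemma}\label{forms}
Suppose given objects $Z_g$ of a symmetric tensor category and, for each piece $M$, a form $Z_M\colon Z_{g_1}\otimes\dots\otimes Z_{g_r}\to\un$. Assume the following.
\begin{itemize}
\item[(G1)] The forms $Z_{\ev}$ are non-degenerate. We then define $Z_M[\bx]$ by the identity $Z_M(\bx,x')=Z_{\ev}(Z_M[\bx],x')$.
\item[(G2)] $Z_{M\cup N}(\bx,\bx')=Z_N(Z_M[\bx],\bx')$.
\item[(G3)] $Z_{M^\circ}(\bx)=\tr\big(x'\mapsto Z_M[\bx,x']\big)$.
\end{itemize}
Then there is a TQFT with $Z(\Sigma_g)=Z_g$ and $Z(M)=Z_M$ for every piece $M$.
\end{lemma}

\begin{proof}
Extend the forms to disconnected manifolds by tensor product, sending $(\emptyset,n)$ to $\kappa^n$. The distribution of the weight among the components is irrelevant. By (G2) and (G3), gluing any two boundary components corresponds to contraction with the copairing inverse to $Z_{\ev}$.

For a general cobordism, make the outgoing boundary incoming by means of $\ev$, take the resulting form, and turn the new arguments into outputs by means of the copairing. A composition is a sequence of gluings, so composition is preserved. Identities are preserved by the definition of the copairing, and symmetries by compatibility with permutations.
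\end{proof}

In particular, two such systems with the same anomaly have a \emph{direct sum}, with objects $Z_g\oplus Z'_g$ and forms $Z_M+Z'_M$.

There is a similar description of non-compact TQFTs. Suppose given objects $V_g$ and morphisms $\beta\colon V_g\to V_g^*$; from now on we often omit the genus. Suppose also given forms $M(\by)$ for each piece $M$, where each entry of $\by$ lies in $V$ or in $V^*$, and at least one lies in $V$. For a list $\by$ of arguments for all boundary components but the last, define $M[\by]$ as follows. If $\by$ has an entry in $V$, then $M[\by]\in V$ represents the form $e\mapsto M(\by,e)$ on $V^*$. Otherwise $M[\by]\in V^*$ is the form $v\mapsto M(\by,v)$.

\begin{lemma}\label{ncforms}
Giving a non-compact TQFT amounts to giving such data with $\ev(v,e)=e(v)$ and such that, whenever $\by$ has an entry in $V$,
\begin{itemize}
\item[(N1)] $M(\by,v)=M(\by,\beta v)$;
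\item[(N2)] $(M\cup N)(\by,\bz)=N(M[\by],\bz)$;
\item[(N3)] $M^\circ(\by)=\tr_V\big(v\mapsto M[\by,v]\big)$.
\end{itemize}
Moreover $\beta$ is then symmetric, and {\rm(N2)} also holds if only $\bz$ has an entry in $V$.
\end{lemma}

\begin{proof}
Regard $\beta$ as a morphism $\gamma\colon\un\to V^*\otimes V^*$. In the presence of (N1), condition (N3) is equivalent to
\begin{equation}\label{N3bis}
M^\circ(\by)=M(\by,\gamma).
\end{equation}

Given a functor $V$, let $\beta$ correspond to the pairing $V(\ev)$. Define $M(\by)$ by making outgoing the boundary components whose argument lies in $V^*$, and applying the functor. Then (N2) expresses functoriality, while (N1) and (\ref{N3bis}) express composition with $\ev$.

Conversely, given the forms, assign to a connected cobordism the morphism defined by its form with arguments in $V$ on the incoming boundary and in $V^*$ on the outgoing boundary. Extend by tensor product. To compute a composite, glue along one intermediate surface at a time. Each step contracts an argument in $V^*$ with an argument in $V$. The component which carries the former meets the incoming boundary of the composite, so (N2) or (N3) applies.

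Finally, $(\beta v)(v')=\ev(v',v)$ is symmetric. If only $\bz$ has an entry in $V$, exchanging the roles of $M$ and $N$ shows that both sides of (N2) are the value of $M[\by]$ on $N[\bz]$.
\end{proof}

\subsection{Presentation of pieces by tangles}
A \emph{presentation} of a piece $(M,n)$ is a special tangle $T$ whose arcs are divided into \emph{surgery arcs} and \emph{blocks} of $g_1,\dots,g_r$ consecutive arcs, with the following property. Surgery on the link $L$ obtained by closing the surgery arcs gives $M^{cl}$, and the $i$th block, with a coupon attached to its feet, gives the $i$th filling handlebody. Every piece has a presentation.

By Kirby's theorem for ribbon graphs (\cite[Section 7.2]{RT}; see \cite[Theorem 3.1]{Lal} for this formulation), two presentations of a piece are related, once their surgery arcs are closed, by the following moves:
\begin{enumerate}[label=(\alph*)]
\item isotopy, and reversal of a closed component;
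\item addition or removal of a split unknot of framing $\pm1$, and the slide of any component over a closed one;
\item passing a strand across a whole block, or giving a full twist to a block, just above its feet.
\end{enumerate}

Let $\alpha$ be a normalized Kirby element and put $X_g=C^{\otimes g}$. Inserting $\alpha$ in $\phi_T$ at each surgery arc and multiplying by $\kappa^{n-\sigma(L)}$ gives a morphism
\[
|T|\colon X_{g_1}\otimes\dots\otimes X_{g_r}\to\un .
\]
For $r=0$ it is $\tau(M,n)$. Since the source of $\alpha$ is $\un$, braiding the two feet of a surgery arc past other arcs does not change $|T|$.

\begin{lemma}\label{gluing}
There are morphisms $\Omega\colon\un\to X_g\otimes X_g$ with the following property. If $T$ and $T'$ present $M$ and $N$, then $M\cup N$ and $M^\circ$ have presentations $T\cup T'$ and $T^\circ$ with
\begin{align}
|T\cup T'|&=(|T|\otimes|T'|)\circ(\id\otimes\Omega\otimes\id),\label{glue1}\\
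|T^\circ|&=|T|\circ\big(\id\otimes(\Pi_{X_g}\otimes\id)\Omega\otimes\id\big).\label{glue2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that the weights of $M$ and $N$ are the signatures of their surgery links, and use as 4-manifolds the 4-balls with the corresponding 2-handles. Gluing attaches $H_g\times[0,1]$ along two filling handlebodies. This amounts to attaching a 1-handle between the two coupons, and then $g$ 2-handles along the circles formed by corresponding arcs.

For $M\cup N$, the 1-handle cancels one of the 4-balls, and the two blocks become joined by $2g$ nested cups. For $M^\circ$, we obtain the same cups, and we trade the 1-handle for a 2-handle along a $0$-framed unknot around their left legs. This changes neither the boundary nor the signature. In both cases the new weight is the signature of the new link.

Open each of the $g$ new circles at its outer cup, and pull the two ends to the bottom, in front of the other cups. Color these circles by $Y_1,\dots,Y_g$. The opened cups, followed by $\iota$ on each of the $2g$ pairs of upper endpoints, give a morphism to $X_g\otimes X_g$ which is dinatural in each $Y_i$. It therefore factors through a morphism $C^{\otimes g}\to X_g\otimes X_g$. Let $\Omega$ be the composite of the latter with $\alpha^{\otimes g}$. Then (\ref{glue1}) follows from the universal property of the coend, and (\ref{glue2}) follows in the same way from the naturality of $\Pi$.
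\end{proof}

\section{Internal TQFT}

\subsection{Organization and main results}
Let $\C$ be a finite ribbon category. Denote by $E_g\in\T$ the image of $(C^{\otimes g})^t$ under the $g$th tensor power of the morphism $C\to C^*$, $y\mapsto\omega(-,y)$. For a normalized two-sided integral, Proposition~\ref{nc} shows that the morphisms $|T|$ define a non-compact TQFT $V$ with $V(\Sigma_g)=E_g^*$. The first main theorem completes it.

\begin{theorem}\label{main1}
Let $\C$ be a finite ribbon category and let $\alpha$ be a two-sided integral of its coend with $\theta_\pm\alpha\neq0$. There is a TQFT $Z\colon\Cob\to\T^+$ with anomaly $\kappa$ which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $Z$ extends Lyubashenko's invariant $\tau$.
\item There are epimorphisms $\rho_g\colon Z(\Sigma_g)\to V(\Sigma_g)$ which commute with every connected cobordism from a connected surface to a non-empty surface.
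\item If $p>0$, then $Z$ takes values in $\T$, and the $\rho_g$ have sections which make $V$ a monoidal subfunctor of the restriction of $Z$ to $\Cob^{nc}$.
\end{enumerate}
\end{theorem}

The second main theorem imposes no algebraic equation on $\alpha$, and does not require $\C$ to be abelian.

\begin{theorem}\label{main2}
Let $\C$ be a ribbon category of moderate growth with a coend, and let $\alpha$ be any normalized Kirby element. Then $\tau$ extends to a TQFT with anomaly $\kappa$, with values in $\svect$ if $p=0$ and in $\Ver_p$ if $p>0$. If $p>0$ and $\varepsilon\alpha=0$, the target can be taken to be $\vect$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item If $\alpha$ is an integral with $\varepsilon\alpha\neq0$, then $\alpha/\varepsilon\alpha$ is admissible and a $\T$-valued TQFT is provided by \cite{Lal}. The new case of Theorem~\ref{main1} is $\varepsilon\alpha=0$.
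\item The theorem of \cite{Lal} makes no finiteness assumption beyond the existence of the coend. Our two theorems do make one. It holds for all finite ribbon categories over $\kk$, and in particular for the premodular examples of \cite{Lal}.
\end{enumerate}
\end{remarks}

We first construct $V$. We then complete it to a TQFT which vanishes on closed connected manifolds. Finally we add a direct summand which carries the invariant $\tau$.

\subsection{Construction of the non-compact theory}
In this subsection $\C$ and $\alpha$ are as in Theorem~\ref{main1}.

\begin{lemma}\label{invariance}
Let $T$ present a piece $M$, and let $y_i\colon Y_i\to X_{g_i}$ be morphisms such that all the $Y_i$, with at most one exception, are transparent. Then $|T|\circ(y_1\otimes\dots\otimes y_r)$ depends only on $M$ and the $y_i$. It is compatible with permutations of the boundary components.
\end{lemma}

\begin{proof}
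Moves (a) and (b) preserve $|T|$, by the facts recalled in Section~\ref{coend}.

Consider a move (c) on the $i$th block, with $Y_i$ transparent. Let
\[
\delta_X=(\id_X\otimes\iota_X)(\coev_X\otimes\id_X)\colon X\to X\otimes C
\]
be the universal coaction, which is natural in $X$. Bend the strands of the block into a common zigzag just above their feet. This gives $|T|=|T'|\circ(\id\otimes\delta_{X_{g_i}}\otimes\id)$, where $T'$ is $T$ with one extra trivial arc, which stands for the cap of the zigzag. The move can be performed on this cap. So the same formula holds after the move, with the extra arc now twisted or clasping a strand. Since $\delta_{X_{g_i}}y_i=(y_i\otimes\id)\delta_{Y_i}$, composing with $y_i$ colors the extra arc by $Y_i$. By transparency and Lemma~\ref{pi}(iii), neither the clasp nor the twist changes the value.

Consider now the exceptional block. A loop around the feet of all blocks bounds a disc lying above the whole tangle. Hence passing a strand across the exceptional block is, up to isotopy, the same as passing it across all the others. Twisting the exceptional block composes our morphism with the twist of the exceptional $Y_i$. This is the twist of $Y_1\otimes\dots\otimes Y_r$, which acts trivially on morphisms to $\un$.

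Finally, a permutation of the boundary components is realized by braiding the blocks. Each braiding which occurs involves a transparent object.
\end{proof}

\begin{proposition}\label{nc}
The morphisms $|T|$ induce a non-compact TQFT $V$ with values in $\T$, with anomaly $\kappa$ and $V(\Sigma_g)^*\cong E_g$.
\end{proposition}

\begin{proof}
Write $X=X_g$. Fix a presentation of $\ev$ and let $b\colon X\otimes X\to\un$ be its value. Let $V$ and $V^*$ be the quotients of $X$ and $X^t$ by the two radicals of $b|_{X\otimes X^t}$. They are dual to each other, so both are transparent. By Lemma~\ref{invariance}, the pairing $b|_{X^t\otimes X}$ has the same radicals.

\emph{Forms with one argument in $V$.} Let $T$ present $M$, and put
\[
\psi_T=(|T|\otimes\id)(\id\otimes\Omega)\colon X_{g_1}\otimes\dots\otimes X_{g_{r-1}}\to X_{g_r}.
\]
Formula (\ref{glue1}) reads $|T\cup T'|=|T'|\circ(\psi_T\otimes\id)$. Since $M\cup\ev=M$, Lemma~\ref{invariance} gives
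\begin{equation}\label{represent}
|T|=b\circ(\psi_T\otimes\id)
\end{equation}
after restriction of all factors but one to their transparent parts. If the last factor is restricted, (\ref{represent}) shows that $|T|$ kills the radical of $X^t$ in that factor. If all the other factors are restricted, then $\psi_T$ lands in $X^t$, so $|T|$ kills the radical of $X$ in the last factor. By symmetry, $|T|$ induces a form $M(\by)$ on lists with one entry in $V$ and the others in $V^*$. It is independent of $T$, and $\ev(v,e)=e(v)$.

\emph{Forms with several arguments in $V$.} By Lemma~\ref{pi}, the morphism $\Pi$ maps $X$ to $X^t$, and $b(\Pi\otimes\id)=b(\id\otimes\Pi)$. Hence it induces $\beta\colon V\to V^*$. If several entries of $\by$ lie in $V$, define $M(\by)$ by applying $\beta$ to all of them but one. The choice is irrelevant. Indeed, for $U$ transparent and any $f\colon X\otimes X'\otimes U\to\un$, Lemma~\ref{pi} gives
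\[
f\circ(\Pi_X\otimes\id\otimes\id)=f\circ(\id\otimes\Pi_{X'\otimes U})=f\circ(\id\otimes\Pi_{X'}\otimes\id).
\]
Thus (N1) holds.

\emph{Gluing.} By (N1), it suffices to check (N2) when $\by$ has exactly one entry in $V$ and $\bz$ has none. Then (\ref{represent}) says that $M[\by]$ is induced by $\psi_T$, and (N2) is (\ref{glue1}).

The morphism $(\Pi\otimes\id)\Omega=(\id\otimes\Pi)\Omega$ lands in $X^t\otimes X^t$. Its image in $V^*\otimes V^*$ is the pairing on $V$ induced by
\[
(b\otimes b)\big(\id\otimes(\id\otimes\Pi)\Omega\otimes\id\big)
=(b\otimes b)(\id\otimes\Omega\otimes\Pi)=b(\id\otimes\Pi).
\]
Here the second equality is (\ref{represent}) for $M=\ev$. This pairing is $\beta$, so (\ref{glue2}) gives (\ref{N3bis}). Lemma~\ref{ncforms} now provides the functor.

\emph{Identification of $V^*$.} Let $J$ be presented by two blocks joined by $g$ nested clasps. Its value $\omega_g$ is the nested product of $g$ copies of $\omega$. The two blocks are the spines of a Heegaard splitting of $S^3$. So $J$ is a cylinder, and $\ev=J'\cup J$ for some cylinder $J'$. By (\ref{glue1}) and (\ref{represent}), each of $b$ and $\omega_g$ is obtained from the other, on $X\otimes X^t$, by an endomorphism of the first factor. They therefore have the same radical in $X^t$, and $V^*\cong E_g$.
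\end{proof}

\subsection{Completion of a non-compact theory}
The next result applies to every non-compact TQFT. The idea is to take ``zero copies'' of the non-degenerate part of $V$ by means of $W$, to take zero copies of the radical and of its dual by means of $A$, and to assemble the three into one self-dual object.

\begin{theorem}\label{completion}
Let $V$ be a non-compact TQFT with values in a symmetric tensor category $\sym$. There is a TQFT $\widehat V\colon\Cob\to\sym^+$ with the same anomaly, which vanishes on closed connected manifolds, together with epimorphisms $\rho_g\colon\widehat V_g\to V_g$ which commute with every connected cobordism whose source is a connected surface. If $p>0$, the $\rho_g$ have sections which form a monoidal natural transformation $V\to\widehat V|_{\Cob^{nc}}$.
\end{theorem}

\begin{proof}
We use the forms of Lemma~\ref{ncforms}. Let $K=\ker\beta$. Since $\beta$ is symmetric, $\beta V$ is the annihilator of $K$ in $V^*$. By (N1),
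\begin{equation}\label{null}
M(\by)=0\quad\text{if one entry of $\by$ lies in $K$ and another lies in $V$.}
\end{equation}

\emph{Step 1: the forms.} In each genus put $P=P_0\oplus P_1\oplus P_2$, where
\[
P_0=V^*\otimes A,\qquad P_1=V\otimes W,\qquad P_2=K\otimes A .
\]
Consider a list $\bx$, each of whose entries lies in one of these summands. Write $\by$ for the list of first factors, with $K$ regarded as a subobject of $V$. Write $a$ and $w$ for the products of the factors in $A$ and in $W$. We say that $\bx$ has
\begin{itemize}
\item type 0 if all its entries lie in $P_0$, which includes the empty list;
\item type 1 if some entry lies in $P_1$ and none lies in $P_2$;
\item type 2 if one entry lies in $P_2$ and all the others lie in $P_0$.
\end{itemize}
The remaining lists are called \emph{null}. For a piece $M$ with $r$ boundary components, define a form $\til M(\bx)$ on lists of length $r$, and an operation $\til M[\bx]$ on lists of length $r-1$, as follows.
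\[
\begin{array}{c|c|c}
\text{type of }\bx&\til M(\bx)&\til M[\bx]\\ \hline
0&0&M[\by]\otimes a\in P_0\\
1&\chi(a)\mu(w)M(\by)&\chi(a)M[\by]\otimes w\in P_1\\
2&\lambda(a)M(\by)&M[\by]\otimes a\in P_2\\
\text{null}&0&0
\end{array}
\]
In type 2, $M[\by]$ lies in $K$, because $(\beta v)(M[\by])=M(\by,v)=0$ by (\ref{null}).

\emph{Step 2: conditions {\rm(G1)} and {\rm(G2)}.} Replacing a sublist of type $j$ by a single entry in $P_j$ does not change the type of a list, and a list with a null sublist is null. So (N2) and the multiplicativity of $\chi$ give
\begin{equation}\label{tildeglue}
\til{M\cup N}(\bx,\bx')=\til N\big(\til M[\bx],\bx'\big).
\end{equation}
For $N=\ev$, this reads $\til M(\bx,x')=\til\ev(\til M[\bx],x')$. Hence all the forms kill the radical $R\subset P$ of $\til\ev$ in each argument. They descend to
\[
\widehat V=P/R,
\]
where (G1) holds by construction and (G2) holds by (\ref{tildeglue}).

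\emph{Step 3: a filtration.} Let $F_2\subset F_1\subset\widehat V$ be the images of $P_2$ and of $P_1\oplus P_2$. We claim that the summands $P_2$, $P_1$, $P_0$ induce isomorphisms
\begin{equation}\label{graded}
F_2\cong K\otimes A,\qquad F_1/F_2\cong(V/K)\otimes W,\qquad \widehat V/F_1\cong(V^*/\beta V)\otimes A .
\end{equation}
Up to symmetry, the only components of $\til\ev$ which can be non-zero are
\begin{align*}
\til\ev(e\otimes a,v\otimes w)&=\chi(a)\mu(w)\,e(v)&&\text{on }P_0\otimes P_1,\\
\til\ev(v\otimes w,v'\otimes w')&=\mu(ww')\,(\beta v)(v')&&\text{on }P_1\otimes P_1,\\
\til\ev(e\otimes a,k\otimes a')&=\lambda(aa')\,e(k)&&\text{on }P_0\otimes P_2.
\end{align*}
The last line shows that $P_2\cap R=0$, which gives the first isomorphism. It also shows that
\[
P_2^\perp=(\beta V\otimes A)\oplus P_1\oplus P_2 .
\]
The difference of $\beta v\otimes a\in P_0$ and $\chi(a)v\otimes1\in P_1$ lies in $R$. Indeed, it pairs to zero with $P_0$ because $\mu(1)=0$, with $P_1$ by the first two lines, and with $P_2$ because $\beta v$ kills $K$. Hence $F_1=F_2^\perp$ and $\widehat V/F_1=P/P_2^\perp$, which gives the third isomorphism. Finally $F_2=F_1^\perp$, so $F_1/F_2$ is the quotient of $P_1\oplus P_2$ by the radical of the restricted pairing. This radical is $(K\otimes W)\oplus P_2$, which gives the second isomorphism.

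\emph{Step 4: condition {\rm(G3)}.} Let $u(x')=\til M[\bx,x']$. It preserves the filtration, so we can compute its trace by (\ref{additive}) and (\ref{graded}).

If $\bx$ has type 0, then $u$ acts on each quotient in (\ref{graded}) as a tensor product. The second factor is multiplication by $a$ on $A$, or $\chi(a)\id_W$ on $W$. These have trace zero, so $\tr(u)=0=\til{M^\circ}(\bx)$.

If $\bx$ has type 1, then $u$ acts by zero on $F_2$ and on $\widehat V/F_1$. On $F_1/F_2$ it acts as the tensor product of $\chi(a)M[\by,-]$ with multiplication by $w$. By (\ref{null}), $M[\by,-]$ kills $K$, so its traces on $V/K$ and on $V$ agree. Thus (N3) gives
\[
\tr(u)=\chi(a)\mu(w)M^\circ(\by)=\til{M^\circ}(\bx).
\]

If $\bx$ has type 2, then $u$ kills $F_1$ and takes values in $F_2$, so $\tr(u)=0$. On the other hand $M[\by,v]=0$ by (\ref{null}), so $M^\circ(\by)=0$ by (N3).

If $\bx$ is null, both sides of (G3) are zero.

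Lemma~\ref{forms} now gives a TQFT $\widehat V$. It vanishes on closed connected manifolds because the empty list has type 0.

\emph{Step 5: comparison with $V$.} Define $j\colon V^*\to\widehat V$ by $j(e)=e\otimes1$. Its transpose $\rho\colon\widehat V\to V$ restricts to $\id\otimes\mu$ on $P_1$, so it is an epimorphism. By the first line of the table, $\til M[je_1,\dots,je_s]=jM[e_1,\dots,e_s]$. Transposing, we see that $\rho$ commutes with every connected cobordism having exactly one incoming boundary component.

Let $p>0$, and let $w_1=(1,0,\dots,0)\in W=\kk^p$. Define $i\colon V\to\widehat V$ by $i(v)=v\otimes w_1$. Then $\rho i=\id$, since $\mu(w_1)=1$. The transpose $\pi\colon\widehat V\to V^*$ of $i$ is given by
\[
\pi(e\otimes a)=\chi(a)e,\qquad \pi(v\otimes w)=\mu(w_1w)\beta v,\qquad \pi|_{P_2}=0 .
\]
The map $w\mapsto\mu(w_1w)$ is the first coordinate, so it is an algebra morphism. Together with (N1), this gives, for $s\geq1$,
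\[
\til M(iv_1,\dots,iv_s,x_1,\dots,x_l)=M(v_1,\dots,v_s,\pi x_1,\dots,\pi x_l).
\]
This says that $i$ commutes with every connected cobordism with non-empty source. Hence $i$ is a monoidal natural transformation on $\Cob^{nc}$.
\end{proof}

\subsection{Invariants of closed manifolds}
In this subsection $\C$ and $\alpha$ are as in Theorem~\ref{main2}.

\begin{lemma}\label{rank}
Fix a non-empty surface of total genus $g$. Consider the matrix whose rows and columns are indexed by the pieces with this boundary, and whose entries are the values of $\tau$ on their unions along the whole boundary. Its rank is at most $\dim\End(C^{\otimes g})$.
\end{lemma}

\begin{proof}
Order the boundary components of the second piece in reverse. Apply (\ref{glue1}) once and then (\ref{glue2}) repeatedly. The entries take the form $(|T|\otimes|T'|)\circ\Omega'$, where $\Omega'$ depends only on the surface. So the rank is at most $\dim\Hom(C^{\otimes g},\un)$. The claim follows since $\un$ is a retract of $C^{\otimes g}$.
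\end{proof}

\begin{lemma}\label{vanishing}
If $d=0$, then $\tau$ vanishes on every closed connected manifold which contains a non-separating closed connected oriented surface.
\end{lemma}

\begin{proof}
Such a manifold has the form $M^\circ$, for a piece $M$ with two boundary components of genus $g$. Let $T$ present $M$. We may assume that the weight of $M$ is the signature of its surgery link. Write $X=X_g$ and $\Pi=\Pi_X$.

Let $L_s$ be the link obtained from $T^\circ$ by replacing the encircling unknot with $s$ parallel copies. As in (\ref{glue2}), we have $\langle L_s\rangle=|T|(\Pi^s\otimes\id)\Omega$. By duality, $\Omega=(\id\otimes q)\coev_X$ for some $q\colon X^*\to X$, and $|T|(\id\otimes q)\colon X\otimes X^*\to\un$ corresponds to some $f\in\End(X)$. Hence
\[
\langle L_s\rangle=\tr(f\Pi^s)\qquad(s\geq1).
\]
Sliding $s-1$ of the copies over the remaining one turns them into split $0$-framed unknots. So $\langle L_s\rangle=d^{s-1}\langle L_1\rangle=0$ for $s\geq2$.

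Write the minimal polynomial of $\Pi$, up to a scalar, as $t^lQ(t)$ with $Q(0)=1$. Then $\Pi Q(\Pi)$ is nilpotent, and it commutes with $f$ because $\Pi$ is natural. Theorem~\ref{EP} gives
\[
0=\tr\big(f\Pi Q(\Pi)\big)=\langle L_1\rangle=\tau(M^\circ).\qedhere
\]
\end{proof}

\begin{proposition}\label{small}
If $d=0$, then $\tau$ extends to a TQFT with anomaly $\kappa$, with values in $\svect$ if $p=0$ and in $\vect$ if $p>0$.
\end{proposition}

\begin{proof}
Let $U_g$ be the vector space spanned by the pieces with boundary $\Sigma_g$, divided by the radical of the symmetric pairing $\tau(N\cup N')$. It is finite-dimensional by Lemma~\ref{rank}. Put $Z_g=U_g\otimes A$. For a piece $M$, let $M(N_1,\dots,N_r)$ be the closed manifold obtained by gluing $N_i$ to the $i$th boundary component, and put
\[
Z_M(N_1\otimes a_1,\dots,N_r\otimes a_r)=\tau\big(M(N_1,\dots,N_r)\big)\,\lambda(a_1\cdots a_r).
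\]
Gluing only $N_1,\dots,N_{r-1}$ gives a piece $N$ with connected boundary. So $Z_M$ is well defined in the last argument, and by symmetry in every argument. Condition (G1) holds, and
\[
Z_M[N_1\otimes a_1,\dots,N_{r-1}\otimes a_{r-1}]=N\otimes a_1\cdots a_{r-1},
\]
which gives (G2). The left side of (G3) is zero by Lemma~\ref{vanishing}. The right side is zero because multiplications in $A$ have trace zero. So Lemma~\ref{forms} applies. For closed $M$ we get $Z_M=\tau(M)\lambda(1)=\tau(M)$.
\end{proof}

\subsection{Proof of the two main theorems}

\begin{proof}[Proof of Theorem~\ref{main1}]
We first find a TQFT $Z'$ with values in $\T^+$ and anomaly $\kappa$ which extends $\tau$. If $d=0$, take the one given by Proposition~\ref{small}.

If $d\neq0$, we use Lallouche's construction, which in our normalization reads as follows. Keep the notation of the proof of Proposition~\ref{nc}. Put $Z'_g=V_g^*$. By (\ref{represent}), the restriction of $d^{-1}|T|$ to the transparent parts induces a form $Z'_M$. On $X\otimes X^t$ we have $b(\Pi\otimes\id)=d\,b$ by Lemma~\ref{pi}. So $b|_{X^t\otimes X^t}$ and $b|_{X\otimes X^t}$ have the same radical in the second factor, which gives (G1). By (\ref{represent}), the operation $Z'_M[\,\cdot\,]$ is induced by $\psi_T$, so (\ref{glue1}) gives (G2). The identity $b(\Pi\otimes\id)=d\,b$ also says that $Z'_{\ev}(\beta v,e)=e(v)$. Hence the copairing inverse to $Z'_{\ev}$ is $\gamma$, the image of $(\Pi\otimes\id)\Omega$, and (\ref{glue2}) gives (G3). On closed connected manifolds, $Z'=d^{-1}\tau$.

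In both cases put $Z=\widehat V\oplus Z'$, where $\widehat V$ is given by Proposition~\ref{nc} and Theorem~\ref{completion}. Then (i) holds because $\widehat V$ vanishes on closed connected manifolds. The projection $Z\to\widehat V$ commutes with connected cobordisms with non-empty target, and the inclusion $\widehat V\to Z$ commutes with those with non-empty source. So (ii) and (iii) follow from Theorem~\ref{completion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The case $d=0$ is Proposition~\ref{small}. Suppose that $d\neq0$. For a closed weighted manifold, let $z$ be the product of the values of $d^{-1}\tau$ on its components, with $z(\emptyset,n)=\kappa^n$. Linearize $\Cob$, and divide by the morphisms $f$ such that $z(\tr(f'f))=0$ for all $f'$. By rigidity these form a tensor ideal. The quotient $\mathcal A$ is a rigid symmetric category. Since $z$ is multiplicative, $\End_{\mathcal A}(\emptyset)=\kk$, and a closed manifold acts by its invariant $z$.

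By duality, $\dim\Hom_{\mathcal A}(\Sigma,\Sigma')$ is the rank of the matrix of values of $z$ on unions of two manifolds, possibly disconnected, with boundary $\Sigma\sqcup\Sigma'$. Replacing two balls of a closed manifold by a tube $S^2\times[0,1]$ multiplies $z$ by $d$, whether or not they lie in the same component. This operation attaches a 1-handle to the bounding 4-manifold, so it commutes with gluing and leaves weights unchanged. Every row or column of the matrix is therefore proportional to one indexed by a connected manifold. By Lemma~\ref{rank}, there is a constant $c\geq1$ such that
\[
\dim\Hom_{\mathcal A}(\Sigma,\Sigma')\leq c^{\,g+g'},
\]
where $g$ and $g'$ are the total genera.

Adjoin direct sums and images of idempotents to $\mathcal A$. If $Y$ is a summand of a sum of $s$ surfaces, each of total genus at most $g$, then $\dim\End(Y^{\otimes n})\leq(s^2c^{2g})^n$. So the enlarged category has moderate growth. Composing $\Cob\to\mathcal A$ with the functor of Theorem~\ref{EP} gives the required TQFT.
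\end{proof}

\section{Applications to the modular case}

In this section $\C$ is a non-semisimple modular category, that is, a finite ribbon category which is not semisimple and whose pairing $\omega$ is non-degenerate. It has a normalized two-sided integral $\alpha$, and $d=0$ \cite{Ker,KL}. Here $\T=\vect$ and $E_g=\Hom(\un,C^{\otimes g})$.

We use the following results of \cite[Theorem 1.1 and Section 1.2]{DGGPR1}. There is a symmetric monoidal functor $V_\C$ to vector spaces, defined on weighted cobordisms containing colored ribbon graphs, provided that each component disjoint from the incoming boundary contains an edge with projective color. A surface of genus $g$ with one point colored by $Y$ is sent to $\Hom(C^{\otimes g}\otimes Y,\un)^*$. On a closed connected manifold, $V_\C$ is computed, up to a non-zero factor, by cutting a projective edge in a surgery presentation, evaluating with $\alpha$ on the surgery link, and taking the modified trace. On undecorated cobordisms, $V_\C$ restricts to a non-compact TQFT with anomaly $\kappa$. Its mapping class group representations are those of Lyubashenko \cite{DGGPR2}.

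\subsection{Extension to all cobordisms}

\begin{corollary}\label{dggpr}
Theorem~\ref{main1} holds with $V$ replaced by the restriction of $V_\C$ to $\Cob^{nc}$. In particular, if $p>0$, there is a TQFT $Z\colon\Cob\to\vect$ which extends Lyubashenko's invariant and contains this restriction as a monoidal subfunctor. In every genus, Lyubashenko's projective representation of the mapping class group is a direct summand of $Z(\Sigma_g)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{completion} to $V_\C$, and add the theory of Proposition~\ref{small}. If $p>0$, both $i$ and $\rho$ commute with mapping cylinders, and $\rho i=\id$.
\end{proof}

\subsection{The target in characteristic zero}
By Proposition~\ref{small}, super vector spaces suffice to extend the invariant $\tau$. They do not suffice if the theory is also to retain $V$.

\begin{theorem}\label{sharp}
Let $p=0$ and let $\C$ be a non-semisimple modular category. Let $Z$ be a TQFT which extends $\tau$, with values in a symmetric tensor category $\sym$. Suppose that there is an epimorphism $Z(\Sigma_1)\to V(\Sigma_1)$ which commutes with all connected cobordisms $\Sigma_1\to\Sigma_1$. Then $\sym$ does not have moderate growth. The same holds with $V_\C$ in place of $V$.
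\end{theorem}

\begin{proof}
Identify $H_1$ with $D^2\times S^1$. Sending a 2-dimensional cobordism $F$ to $(F\times S^1,0)$ is a symmetric monoidal functor. Indeed, all the bounding 4-manifolds, and their unions, can be taken to be products with $S^1$, and these have signature zero. So $B=Z(\Sigma_1)$ is a commutative Frobenius algebra. Let $\lambda_B$ be its form and $h$ its handle element. If $F$ is a torus with two holes, then $Z(F\times S^1)$ is multiplication by $h$.

Suppose that $\sym$ has moderate growth. For each object $Y$ and large $n$, the map $\kk S_n\to\End(Y^{\otimes n})$ is not injective, so some Schur functor kills $Y$. By Deligne's theorem \cite{Del02}, the tensor subcategory generated by $B$ has a faithful symmetric tensor functor to $\svect$. We regard $B$ as a superalgebra through this functor.

We show that $h$ is nilpotent; compare \cite{Saw}. Write $B=B'\times B''$, with $h$ invertible in $B'$ and nilpotent in $B''$. The supertrace of multiplication by $y$ is $\lambda_B(hy)$. If $y\in B'$ is odd, then $yy'$ is nilpotent for every $y'$. So $\lambda_B(hyy')=0$ for every $y'$, and $y=0$. Thus $B'$ is purely even. By Lemma~\ref{vanishing}, the ordinary trace satisfies
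\[
\tr_{B'}(h^n)=Z(\Sigma_{n+1}\times S^1)=0\qquad(n\geq1).
\]
Since $p=0$, this forces $B'=0$. So $h$ is nilpotent, and by hypothesis so is $V(F\times S^1)$.

Let $F_n$ be the surface of genus $n$ with one hole. The piece $F_n\times S^1$ is the composite of $n$ copies of $F\times S^1$ with a solid torus. So $V(F_n\times S^1)=0$ for large $n$, that is, $|T|=0$ for a presentation $T$ of this piece.

Let $P_\un$ be the projective cover of $\un$. Color the circle $\{\mathrm{pt}\}\times S^1\subset\Sigma_n\times S^1$ by $P_\un$. The value of $V_\C$ on this closed manifold is a multiple of the modified trace of the endomorphism of $P_\un$ corresponding to $|T|\circ\iota_{P_\un}$. Hence it is zero. If the hypothesis concerns $V_\C$ instead of $V$, the same vanishing follows directly from functoriality.

On the other hand, a surface with a point colored by $P_\un$ is dualizable in the source of $V_\C$, because its bent cylinders contain a projective edge. So this value is, up to a non-zero factor, the dimension of $\Hom(C^{\otimes n}\otimes P_\un,\un)$. This is a positive integer, since $\un$ is a quotient of $C^{\otimes n}\otimes P_\un$. As $p=0$, we have a contradiction.
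\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Our TQFTs are not extended to circles, so they do not conflict with the semisimplicity theorem of \cite{BDSV}.
\item Theorem~\ref{sharp} uses the hypothesis that $Z$ extends $\tau$. We do not know whether, in characteristic zero, $V$ is always contained in a super TQFT with different values on closed manifolds.
\end{enumerate}
\end{remarks}

\end{document}
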